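\documentclass[a4paper, 11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\od}{A' \odot_{A}^{M} B}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
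\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cof}{cofib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem*{introdfn}{Definition}

\title{On the universal property of the $\odot$-ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Land and Tamme proved that the $\odot$-ring of a Milnor context with a tensorizer is a pushout of ring spectra, and used this to describe localizing invariants of pushouts. We give a short proof which checks the universal property of the pushout directly. It works over any $\E_2$-ring, covers the categorical form of the theorem, and also yields a universal property of the $\odot$-ring when no tensorizer exists.
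\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Land and Tamme in \cite{LT2}, which identifies their $\odot$-ring with a pushout of ring spectra. That ring was introduced in \cite{LT1} to measure the failure of excision in algebraic $K$-theory. It is defined as an endomorphism ring in a Verdier quotient, and the theorem makes it computable. Read in the other direction, the theorem describes the $K$-theory of pushouts and leads to Waldhausen's results on generalized free products \cite{Waldhausen}. Its categorical form has been applied by Burklund and Levy \cite{BL} and by Kirstein and Kremer \cite{KK}.

Let $k$ be an $\E_2$-ring, and let $\Cat^k_\infty$ be the $\infty$-category of small idempotent complete stable $k$-linear $\infty$-categories. A \emph{$k$-localizing invariant} is a functor on $\Cat^k_\infty$ with stable target which turns exact sequences into fibre sequences. It is evaluated on $k$-algebras through $\Perf(-)$. A square which all such invariants make cartesian is a \emph{motivic pullback square}. The first result we reprove is \cite[Theorem~A]{LT2}.

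\begin{introthm}[Land--Tamme]\label{ThmA}
Let $S'$ be the pushout of a span $R' \leftarrow R \to S$ in $\Alg(k)$. The pushout square factors canonically, along a map of $k$-algebras $R \to \widetilde R$, through a motivic pullback square
\[
\begin{tikzcd}
\widetilde R \ar[r] \ar[d] & S \ar[d] \\
R' \ar[r] & S'.
\end{tikzcd}
\]
On underlying $k$-modules, $\widetilde R$ is $R' \times_{S \otimes_R R'} S$, and the maps and homotopies are the canonical ones.
\end{introthm}

Theorem~\ref{ThmA} is a consequence of the main theorem, which uses the following notions from \cite{LT2}.

\begin{introdfn}
A \emph{Milnor context} $(A',B,M)$ is given by $k$-algebras $A'$ and $B$, a $(B,A')$-bimodule $M$ in $\Mod(k)$, and a base point $k \to M$. A map of Milnor contexts is given by two algebra maps and a pointed bimodule map over them. A map $(A_0,A_0,A_0) \to (A',B,M)$ is a \emph{tensorizer} if the induced map $B \otimes_{A_0} A' \to M$ is an equivalence.
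\end{introdfn}

Every Milnor context determines $k$-algebras $A$ and $\od$ and a commutative square with corners $A$, $A'$, $B$ and $\od$. A tensorizer determines a map $A_0 \to A$. We recall these constructions in Section~\ref{sec:milnor}. The main theorem is then \cite[Theorem~B]{LT2}.

\begin{introthm}[Land--Tamme]\label{ThmB}
For every tensorizer $(A_0,A_0,A_0) \to (A',B,M)$, the square
\[
\begin{tikzcd}
A_0 \ar[r] \ar[d] & B \ar[d] \\
A' \ar[r] & \od
\end{tikzcd}
\]
obtained by restriction along $A_0 \to A$ is cocartesian in $\Alg(k)$.
\end{introthm}

We also prove its categorical form \cite[Theorem~3.2]{LT2}, as Corollary~\ref{cor:small}. No result of \cite{LT1} or \cite{LT2} is used in the proofs.

The theorem concerns an oriented fibre product $\cO$ and a Verdier quotient $\cQ$ of it. Land and Tamme show that $\cQ$ is a pushout by passing to right adjoints, where the pushout becomes a pullback. They then have to rewrite $\cO$ as a second oriented fibre product, locate $\cQ$ inside it, and compute the adjoint of the homotopy which fills the square \cite[Lemmas~3.3--3.5]{LT2}.

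We map out of $\cO$ instead. The identity functor of $\cO$ is the cofibre of a natural transformation $\tau$, and the homotopy in the square is induced by $\tau$. We show that a functor $H$ out of $\cO$ is the same datum as the transformation $H\tau$. Given a tensorizer, $H\tau$ is in turn the same datum as its restriction to $A_0$-modules. The functor $H$ descends to $\cQ$ exactly when that restriction is invertible, and this is the universal property of the pushout. Both steps rest on the fact that precomposition preserves adjunctions. The homotopy is never computed, and of pushouts we use only their definition. The argument is given in Section~\ref{sec:pushouts}.

The ideas have clear precedents. For discrete rings, Schofield obtained the $2 \times 2$ matrices over an amalgamated free product as a universal localization of a triangular matrix ring \cite[Theorem~4.10]{Schofield}, building on constructions of Bergman \cite{Bergman}. Sheiham extended this to arbitrary pointed bimodules by checking a universal property \cite[Theorem~2.4]{Sheiham}. Our first step is in substance the case of a single arrow in the theorem of Christ, Dyckerhoff and Walde that lax limits and lax colimits agree \cite{CDW}; we prove what we need directly. The description of a homotopy colimit as a localized lax colimit is also standard, see for instance \cite[Appendix~A.4]{GPS}. The contribution of this note is to use these ideas to prove the theorem of Land and Tamme. Recently He extended their theory to monads on dualizable categories \cite{He}; we have not compared our argument with the one given there.

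\subsection*{An application}
The first step does not involve the tensorizer. It therefore gives the following derived form of Sheiham's theorem.

\begin{introthm}\label{ThmC}
Let $(A',B,M)$ be any Milnor context and $T$ a $k$-algebra. The space of $k$-algebra maps $\od \to T$ is canonically equivalent to the space of maps of Milnor contexts $(A',B,M) \to (T,T,T)$.
\end{introthm}

\subsection*{Conventions}
Let $\PrL(k)$ be the $\infty$-category of left $\Mod(k)$-modules in presentable $\infty$-categories. Functors between its objects are understood to be $k$-linear and to preserve colimits, and natural transformations are $k$-linear. They form a stable $\infty$-category $\Fun_k(\cC,\cD)$ with underlying space $\Map(\cC,\cD)$. We write $\map$ for mapping spectra (or $k$-modules), $\Ar(\cC)$ for the arrow category, and $\cC^\omega$ for the compact objects. We use the following standard facts.

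\begin{enumerate}
\item[(M)] \emph{Morita theory} \cite[Theorems 4.8.4.1, 4.8.5.11 and 7.1.2.1]{HA}. Tensoring identifies $(B,A')$-bimodules with $\Fun_k(\RMod(B),\RMod(A'))$. The functor $R \mapsto (\RMod(R),R)$ embeds $\Alg(k)$ fully faithfully into objects of $\PrL(k)$ with a base point, and has the right adjoint $(\cC,C) \mapsto \End(C)$. For compact $C$, the counit identifies $\RMod(\End(C))$ with the localizing subcategory generated by $C$.

\item[(V)] \emph{Verdier quotients} \cite[\S5]{BGT}, \cite[Theorem 2.1]{Neeman}. Let $\cA \subseteq \cC$ be the localizing subcategory generated by a set of objects. Functors out of $\cC/\cA$ are the functors out of $\cC$ which vanish on these objects. If the objects are compact and $\cC$ is compactly generated, then $\cC/\cA$ is compactly generated and $\cA^\omega \to \cC^\omega \to (\cC/\cA)^\omega$ is exact. An exact functor with a fully faithful right adjoint forms an exact sequence with its kernel.

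\item[(I)] \emph{Ind-completion} \cite[\S4]{HSS}. The functor $\Ind$ identifies $\Cat^k_\infty$ with the compactly generated objects of $\PrL(k)$ and the functors preserving compact objects. The right adjoints of such functors preserve colimits.
\end{enumerate}

If the right adjoint $v_*$ of a $k$-linear functor preserves colimits, then the adjunction is $k$-linear. Indeed, $v_*$ is lax $k$-linear \cite[Corollary 7.3.2.7]{HA}, and the structure map $V \otimes v_*Y \to v_*(V \otimes Y)$ is an equivalence for $V = k$, hence for all $V$.

\section{The \texorpdfstring{$\odot$}{circle-dot}-construction}

This section sets up the objects which appear in the theorems. The constructions are those of \cite[\S2]{LT2}.

\subsection{Recollections on oriented fibre products}

Let $\phi\colon \cB \to \cA'$ be a functor in $\PrL(k)$. The \emph{oriented fibre product} $\cO$ is the pullback in $\PrL(k)$ of
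\[
\cA' \times \cB \xrightarrow{\ \id \times \phi\ } \cA' \times \cA' \xleftarrow{\ (s,t)\ } \Ar(\cA').
\]
Its objects are triples $W = (X,Y,f\colon X \to \phi Y)$, colimits are formed componentwise, and
\begin{equation}\label{eq:map}
\map(W,W') \simeq \map(X,X') \times_{\map(X,\phi Y')} \map(Y,Y').
\end{equation}
We denote the projections by $\pr_1$ and $\pr_2$, and the tautological transformation by $f\colon \pr_1 \to \phi\,\pr_2$. There are functors into $\cO$ given by
\[
jX = (X,0,0), \qquad aX = (\Omega X,0,0), \qquad bY = (0,Y,0), \qquad \rho Y = (\phi Y,Y,\id).
\]
By \eqref{eq:map} we have adjunctions $\pr_1 \dashv j$ and $\pr_2 \dashv \rho$. Their counits are identities, and their units are the $k$-linear transformations
\[
(\id,0)\colon W \lto (X,0,0) \qquad\text{and}\qquad (f,\id)\colon W \lto (\phi Y,Y,\id).
\]
Rotating the fibre sequence $(0,Y,0) \to W \to (X,0,0)$ gives a cofibre sequence of functors
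\begin{equation}\label{eq:tau}
a\,\pr_1 \xrightarrow{\ \tau\ } b\,\pr_2 \lto \id_{\cO}.
\end{equation}

\begin{construction}\label{constr:square}
Let $i\colon \cA_0 \to \cO$ be a functor, and put $u = \pr_1 i$ and $v = \pr_2 i$. Let $p\colon \cO \to \cQ$ be the Verdier quotient by the localizing subcategory generated by the image of $i$. The cofibre of $p\tau i\colon pau \to pbv$ is $pi \simeq 0$. Thus $p\tau i$ is an equivalence, and it defines a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cA_0 \ar[r,"v"] \ar[d,"u"'] & \cB \ar[d,"pb"] \\
\cA' \ar[r,"pa"] & \cQ.
\end{tikzcd}
\end{equation}
\end{construction}

\begin{lemma}\label{lem:compact}
If $\cA'$ and $\cB$ are compactly generated, then so is $\cO$, and $(X,Y,f)$ is compact if and only if $X$ and $Y$ are.
\end{lemma}
\begin{proof}
Triples with compact components are compact by \eqref{eq:map}, since $\phi$ preserves colimits. They form a thick subcategory, which generates $\cO$ by \eqref{eq:tau} and so contains every compact object.
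\end{proof}

\subsection{The square of a Milnor context}\label{sec:milnor}

Given a Milnor context $(A',B,M)$, let $\cO$ be the oriented fibre product for $\phi = -\otimes_B M\colon \RMod(B) \to \RMod(A')$.

\begin{construction}\label{constr:odot}
The base point gives a map $m\colon A' \to M$ of right $A'$-modules, hence a compact object $\Lambda = (A',B,m)$ of $\cO$. Put $A = \End(\Lambda)$. Apply Construction~\ref{constr:square} to the embedding $\RMod(A) \to \cO$ provided by (M), and put
\[
\od = \End_{\cQ}(pb(B)).
\]
The base point $A \in \RMod(A)$ makes \eqref{eq:square} a square of categories with base points. Passing to endomorphisms gives the square of $k$-algebras with corners $A$, $A'$, $B$ and $\od$.
\end{construction}

Since $pa(A') \simeq pb(B)$, the sequence \eqref{eq:tau} shows that the compact object $pb(B)$ generates $\cQ$. Hence $\cQ \simeq \RMod(\od)$.

Now let $(A_0,A_0,A_0) \to (A',B,M)$ be a map of Milnor contexts, and let $u$ and $v$ be extension of scalars from $A_0$ to $A'$ and to $B$. The map $A_0 \to M$ extends to a map $A' \to M$ of $(A_0,A')$-bimodules, that is, to a transformation $\theta\colon u \to \phi v$. The functor
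\begin{equation}\label{eq:i}
i = (u,v,\theta)\colon \RMod(A_0) \lto \cO
\end{equation}
sends $A_0$ to $\Lambda$ and so induces a map $A_0 \to A$ of $k$-algebras. This is the map used by Land and Tamme: $i$ is the functor $\Phi$ from the proof of \cite[Lemma 2.14]{LT2}, evaluated on the triples $(Z,Z,\id)$.

The functor $i$ factors through $\RMod(A)$, and its image generates that subcategory. Consequently, applying $\RMod(-)$ to the square in Theorem~\ref{ThmB} gives precisely the square \eqref{eq:square} attached to $i$.

\subsection{The motivic pullback square}

The next statement is needed only for Theorem~\ref{ThmA}. It is due to Land and Tamme, and the method goes back to \cite{Tamme}. We include a proof.

\begin{prop}\label{prop:motivic}
Suppose that $\cA'$ and $\cB$ are compactly generated, and that $\cA \subseteq \cO$ is a localizing subcategory generated by compact objects of $\cO$. Then the square \eqref{eq:square} for the inclusion of $\cA$ restricts to a motivic pullback square on compact objects.
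\end{prop}
\begin{proof}
Let $E$ be a $k$-localizing invariant. We pass to compact objects everywhere, using Lemma~\ref{lem:compact} and (V). The functor $\pr_1$ has the fully faithful right adjoint $j$. Its kernel is $\cB$, embedded by $b$, and $\pr_2 b = \id$. Hence the projections induce an equivalence $E(\cO) \simeq E(\cA') \oplus E(\cB)$. The cases $\phi = 0$ and $\phi = \id$ show that $E$ preserves finite products and inverts the source-target functor of an arrow category.

Identify $\cQ$ with the invertible arrows in $\Ar(\cQ)$, and consider the commutative diagram
\[
\begin{tikzcd}[column sep=large]
\cA \ar[r] \ar[d] & \cO \ar[r,"{(\pr_1,\pr_2)}"] \ar[d,"p\tau"] & \cA' \times \cB \ar[d,"pa \times pb"] \\
\cQ \ar[r] & \Ar(\cQ) \ar[r,"{(s,t)}"] & \cQ \times \cQ.
\end{tikzcd}
\]
The horizontal functors of the right square are inverted by $E$. The left square extends to a map from the exact sequence $\cA \to \cO \xrightarrow{p} \cQ$ to the exact sequence $\cQ \to \Ar(\cQ) \xrightarrow{\cof} \cQ$, and by \eqref{eq:tau} this map is the identity on the third terms. So $E$ makes both squares cartesian, and hence also the outer rectangle. That rectangle is the square \eqref{eq:square}, rewritten by means of the diagonal of $\cQ$.
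\end{proof}

\section{Proof of Theorems \ref{ThmA} \& \ref{ThmB}}

We first prove a statement about categories. Theorem~\ref{ThmB} then follows by Morita theory.

\subsection{Pushouts of \texorpdfstring{$k$}{k}-linear categories}\label{sec:pushouts}

\begin{thm}\label{thm:pushout}
Let $\cA' \xleftarrow{u} \cA_0 \xrightarrow{v} \cB$ be a span in $\PrL(k)$. Suppose that the right adjoint $v_*$ of $v$ preserves colimits, and let $\eta$ be the unit. Let $\cO$ be the oriented fibre product for $\phi = uv_*$, and let $i = (u,v,u\eta)\colon \cA_0 \to \cO$. Then \eqref{eq:square} is a pushout in $\PrL(k)$.
\end{thm}

Fix a test object $\cT$ of $\PrL(k)$. The letters $F$, $G$ and $H$ will denote functors to $\cT$ from $\cA'$, $\cB$ and $\cO$, respectively. Our tool is that precomposition preserves adjunctions: if $l \dashv r$ has unit $e$, then for functors $K$ and $L$ to $\cT$ the map
\begin{equation}\label{eq:mate}\tag{$*$}
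\map(Kr,L) \lto \map(K,Ll), \qquad \gamma \mapsto \gamma l \circ Ke,
\end{equation}
is an equivalence, by the triangle identities. The following two lemmas hold for any $\phi$.

\begin{lemma}\label{lem:matrix}
\leavevmode
\begin{enumerate}
\item Precomposition with $\pr_1$ and precomposition with $\pr_2$ are fully faithful.
\item $\map(G\pr_2,F\pr_1) \simeq 0$.
\item The map $\map(F\phi,G) \to \map(F\pr_1,G\pr_2)$, $\gamma \mapsto \gamma\pr_2 \circ Ff$, is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For the adjunctions $\pr_1 \dashv j$ and $\pr_2 \dashv \rho$, the equivalence \eqref{eq:mate} reads
\[
\map(Hj,F) \simeq \map(H,F\pr_1) \qquad\text{and}\qquad \map(H\rho,G) \simeq \map(H,G\pr_2).
\]
For (1), take $H = F'\pr_1$ on the left and $H = G'\pr_2$ on the right. For (2), take $H = G\pr_2$ on the left and use $\pr_2 j = 0$. For (3), take $H = F\pr_1$ on the right and use that $\pr_1$ sends the unit $(f,\id)$ to $f$.
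\end{proof}

Let $\cS$ be the $\infty$-category of triples $(F,G,\beta\colon F\pr_1 \to G\pr_2)$. By Lemma~\ref{lem:matrix}(1), it is a full subcategory of $\Ar(\Fun_k(\cO,\cT))$.

\begin{lemma}\label{lem:cofibre}
The functor $\Fun_k(\cO,\cT) \to \cS$, $H \mapsto (Ha,Hb,H\tau)$, is an equivalence, with inverse $\beta \mapsto \cof(\beta)$.
\end{lemma}
\begin{proof}
By \eqref{eq:tau} this functor is a section of $\cof$, so it suffices to show that $\cof$ is fully faithful on $\cS$. Let $\beta$ and $\beta'$ in $\cS$ have cofibres $C$ and $C'$. Rotation, which replaces $\beta$ by $G\pr_2 \to C$, is an autoequivalence of the arrow category of a stable $\infty$-category. Therefore
\[
\map(\beta,\beta') \simeq \map(G\pr_2,G'\pr_2) \times_{\map(G\pr_2,C')} \map(C,C').
\]
The map $\map(G\pr_2,G'\pr_2) \to \map(G\pr_2,C')$ has fibre $\map(G\pr_2,F'\pr_1)$, which vanishes by Lemma~\ref{lem:matrix}(2). So the projection to $\map(C,C')$ is an equivalence.
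\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pushout}]
Consider the maps
\[
\map(Fuv_*,G) \xrightarrow{\ \simeq\ } \map(F\pr_1,G\pr_2) \xrightarrow{\ i^*\ } \map(Fu,Gv),
\]
of which the first is that of Lemma~\ref{lem:matrix}(3). Since $fi = u\eta$, the composite is $\gamma \mapsto \gamma v \circ Fu\eta$. This is the equivalence \eqref{eq:mate} for $v \dashv v_*$. Hence $i^*$ is an equivalence for all $F$ and $G$. Together with Lemma~\ref{lem:cofibre}, this shows that
\[
H \longmapsto (Ha,\ Hb,\ H\tau i)
\]
is an equivalence from $\Map(\cO,\cT)$ to the space of triples $(F,G,\alpha\colon Fu \to Gv)$.

The cofibre of $H\tau i$ is $Hi$. Thus $H$ factors through $\cQ$ if and only if the corresponding $\alpha$ is invertible. Restricting to these components gives an equivalence
\[
\Map(\cQ,\cT) \xrightarrow{\ \simeq\ } \Map(\cA',\cT) \times_{\Map(\cA_0,\cT)} \Map(\cB,\cT).
\]
It is composition with $(pa,pb,p\tau i)$, which by definition is the square \eqref{eq:square}.
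\end{proof}

Here is the version for small categories, \cite[Theorem 3.2]{LT2}.

\begin{cor}\label{cor:small}
Let $\cA' \xleftarrow{u} \cA_0 \xrightarrow{v} \cB$ be a span in $\Cat^k_\infty$, and let $v_*$ be the right adjoint of $\Ind(v)$. Let $\cO^\omega$ be the $\infty$-category of triples consisting of $X \in \cA'$, $Y \in \cB$ and a map $X \to uv_*Y$ in $\Ind(\cA')$. Let $\cQ^\omega$ be its quotient in $\Cat^k_\infty$ by the thick subcategory generated by the image of $i = (u,v,u\eta)$. Then $pa$, $pb$ and $p\tau i$ exhibit $\cQ^\omega$ as the pushout of the span in $\Cat^k_\infty$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:pushout} to the Ind-completed span. By Lemma~\ref{lem:compact} and (V), the categories in the statement are the compact objects of the resulting $\cO$ and $\cQ$. By \eqref{eq:tau}, $\cQ^\omega$ is generated as a thick subcategory by the images of $\cA'$ and $\cB$. So a functor out of $\cQ$ preserves compact objects if and only if its composites with $pa$ and $pb$ do. Now use (I).
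\end{proof}

\subsection{Pushouts of \texorpdfstring{$k$}{k}-algebras}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Use the tensorizer to identify $M$ with $B \otimes_{A_0} A'$. In the notation of \eqref{eq:i}, the functor $v_*$ is restriction of scalars, and we have $\phi = uv_*$ and $\theta = u\eta$. By Theorem~\ref{thm:pushout} and Section~\ref{sec:milnor}, the functor $\RMod(-)$ therefore sends the square in Theorem~\ref{ThmB} to a pushout in $\PrL(k)$.

For $k$-algebras $R$ and $T$, fact (M) identifies $\Map_{\Alg(k)}(R,T)$ with the fibre over $T$ of the evaluation map $\Map(\RMod(R),\RMod(T)) \to \RMod(T)^{\simeq}$, naturally in $R$. Fibres commute with pullbacks, so $\Map_{\Alg(k)}(-,T)$ sends the square to a pullback.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Put $M = S \otimes_R R'$. The Milnor context $(R',S,M)$ has the tensorizer $R$, and we set $\widetilde R = \End(\Lambda)$. Theorem~\ref{ThmB} identifies the $\odot$-ring with $S'$ and factors the pushout square through the square of Construction~\ref{constr:odot}. The latter is a motivic pullback square by Proposition~\ref{prop:motivic}.

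It remains to describe the underlying $k$-modules. By \eqref{eq:map} we have $\widetilde R \simeq R' \times_M S$, and the two projections are the algebra maps. This pullback square expresses the naturality of $f$. Since $fi = u\eta$, its restriction along $R \to \widetilde R$ expresses the naturality of $u\eta$, and so is the canonical square with corners $R$, $R'$, $S$ and $S \otimes_R R'$.

The square with corners $\widetilde R$, $R'$, $S$ and $S'$ expresses the naturality of $p\tau$. By Lemma~\ref{lem:matrix}(3) we can write $p\tau \simeq \gamma\pr_2 \circ paf$ for some $\gamma\colon pa\phi \to pb$. This square is therefore the pullback square followed by the map
\[
M = \map(R',\phi S) \lto \map(paR',pbS) \simeq S', \qquad x \mapsto \gamma_S \circ pa(x).
\]
By naturality of $\gamma$, this is a map of $(S,R')$-bimodules. Since $\gamma v \circ pau\eta \simeq p\tau i$, it restricts to the given map $R \to S'$ of $(R,R)$-bimodules. Hence it is the multiplication map $S \otimes_R R' \to S'$.
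\end{proof}

\subsection{A complement on contexts without a tensorizer}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Take $\cT = \RMod(T)$. By Lemmas~\ref{lem:cofibre} and \ref{lem:matrix}(3), a functor $H\colon \cO \to \cT$ amounts to a triple $(F,G,\gamma\colon F\phi \to G)$. Here $G = Hb$, and $H(\Lambda)$ is the cofibre of
\[
c\colon F(A') \xrightarrow{\ F(m)\ } F(M) \xrightarrow{\ \gamma_B\ } G(B).
\]
By (M) and (V), a $k$-algebra map $\od \to T$ is thus a triple for which $c$ is invertible, together with an equivalence $G(B) \simeq T$. Equivalently, it is a triple together with equivalences $F(A') \simeq T \simeq G(B)$ and a homotopy from $c$ to $\id_T$.

By (M) again, $F$ and $G$ with these equivalences amount to $k$-algebra maps $A' \to T$ and $B \to T$. Then $\gamma$ is a map $M \otimes_{A'} T \to T$ of $(B,T)$-bimodules, that is, a map $M \to T$ of $(B,A')$-bimodules. The homotopy identifies the image of the base point with $1$.
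\end{proof}

\begin{ex}
Let $k = \Z$ and consider $(\Z[x],\Z[y],\Z[t^{\pm 1}])$, where $x$ acts by $t$ and $y$ by $t^{-1}$. This context has no tensorizer \cite[\S3.3]{LT2}. Its bimodule is the cofibre of the endomorphism $n \mapsto ynx - n$ of the free bimodule on the base point. By Theorem~\ref{ThmC}, a map from the $\odot$-ring to $T$ consists of two points $x$ and $y$ of $\Omega^\infty T$ and a homotopy $yx \simeq 1$. This agrees with the calculation in \cite[Proposition 4.1]{LT1}.
\end{ex}

\end{document}
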